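\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newcommand{\st}{{\ast}}

\begin{document}

\title[Behavioral equivalence beyond finiteness and perfect recall]{Behavioral Equivalence of Extensive Game Structures Beyond Finiteness and Perfect Recall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Battigalli, Leonetti, and Maccheroni characterized the behavioral equivalence of finite game structures with perfect recall by two transformations, Coalescing and Interchanging/Simultanizing. We extend these transformations and prove the characterization for arbitrary action sets and infinite horizon, assuming perfect recall for only one of the two structures. We also determine which structures are equivalent to one with perfect recall. The remaining hypothesis cannot be dropped: among finite structures with arbitrary recall, behavioral equivalence is not generated by any family of transformations that change a bounded number of information sets, or the information sets of a bounded number of players.
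\end{abstract}

\maketitle

\section{Introduction}

Take a game in extensive form and erase its payoffs. What remains is a \textbf{game structure}. Merge two strategies of a player whenever they induce the same play, whatever the others do. Two structures are \textbf{behaviorally equivalent} if, after this reduction and up to relabeling, they map strategy profiles to plays in the same way. Battigalli, Leonetti, and Maccheroni \cite[Theorem 1]{BLM} proved that two \emph{finite} structures with \emph{perfect recall} are behaviorally equivalent exactly when a chain of Coalescing and Interchanging/Simultanizing transformations and their inverses connects them. Equivalently, the two structures have the same minimal reduction.

Finiteness excludes infinitely repeated games and games with a continuum of actions. Perfect recall excludes, among other things, a player who stands for a team of agents with different information. We determine how far the theorem extends beyond these hypotheses.

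The transformations must be extended too, as the examples below show. We let them act on many information sets at once. We also let Coalescing replace several moves of a player by a single choice from a menu of partial plans, and we allow it to be repeated along a convergent sequence. Our main result is Theorem \ref{th:main}: \emph{two structures, finite or infinite, at least one of which has perfect recall, are behaviorally equivalent if and only if they have the same minimal reduction, if and only if they are connected by Coalescing, Interchanging/Simultanizing, and their inverses.}

The proof associates with each player a \textbf{conflict graph} on the set of plays. Two plays are adjacent if the player takes different actions in them at a common information set. These graphs are a complete invariant for behavioral equivalence, whatever the recall. They also identify the structures to which the main result applies (Theorem \ref{th:recall}). In particular, \emph{a finite structure is behaviorally equivalent to one with perfect recall if and only if no conflict graph contains an induced path on four vertices.}

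One would like a short list of elementary transformations that works with no assumption on recall. Theorem \ref{th:nogo} shows that there is none. \emph{Any family of transformations that generates behavioral equivalence of finite structures must change arbitrarily many information sets in a single step, even with two players. It must also change the information sets of arbitrarily many players in a single step.}

\begin{example}\label{ex:bits}
A single player with perfect recall chooses infinitely many bits, one after another. This is behaviorally equivalent to choosing an element of $\{0,1\}^{\mathbb N}$ in one move. Each transformation of \cite{BLM} changes the number of information sets by at most one, so no finite chain of them connects the two structures.
\end{example}

\begin{example}\label{ex:five}
Player 1 chooses $L$ or $R$. Player 2 has three binary information sets $x_1,x_2,x_3$. We record his moves as a word, where $\st$ marks an information set that is not crossed. The twelve plays are
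\[
\begin{array}{ll}
\text{after } L: & 000,\quad 001,\quad 01\st,\quad 1\st0,\quad 101,\quad 111;\\
\text{after } R: & 000,\quad 100,\quad \st01,\quad 01\st,\quad 110,\quad 111.
\end{array}
\]
After $L$ he starts at $x_1$, and continues at $x_2$ after a $0$ and at $x_3$ after a $1$. After $R$ he starts at $x_2$, and continues at $x_3$ after a $0$ and at $x_1$ after a $1$. The remaining information set, if crossed, comes last.

Each play carries out one of the five plans
\begin{equation}\label{eq:five}
000,\quad 111,\quad \st01,\quad 1\st0,\quad 01\st,
\end{equation}
which partition $\{0,1\}^3$. Player 2 might as well choose a plan first, and then make the binary choice that is left in the two cases $(L,\st01)$ and $(R,1\st0)$. This gives a behaviorally equivalent structure with perfect recall. Yet no classical Interchanging, Coalescing, or Inflation, and none of their inverses, can modify the original structure at all (see Example \ref{ex:rigid}).
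\end{example}

\subsection{Literature}

Thompson \cite{Thompson} characterized finite games with the same reduced normal form by four transformations: Interchanging, Coalescing, Inflation, and Addition of a Superfluous Move. Inflation was also studied by Dalkey \cite{Dalkey}, and Elmes and Reny \cite{ElmesReny} showed how to avoid it under perfect recall. A superfluous move duplicates terminal nodes, so it does not preserve behavioral equivalence. Bonanno \cite{Bonanno} characterized the equivalence generated by Interchanging alone through a set-theoretic form of the game; our treatment of plays as sets of moves is in the same spirit. The closest work is \cite{BLM}, from which we take the model, the notion of equivalence, and the idea of a minimal reduction. Liu \cite{Liu} refined its theorem, for finite structures with perfect recall, so as to preserve an unambiguous ordering of information sets.

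For finite structures with perfect information, the description by edge-colored graphs on the outcomes, with strategies as maximal independent sets, is due to Gurvich \cite{Gurvich82,Gurvich09}. Paths on four vertices already appear there as obstructions. Lemma \ref{lem:conflict} extends this description to imperfect information. The alternating decomposition of graphs that we use is, in the finite case, the usual decomposition of cographs \cite{Seinsche}.

Some structures with imperfect recall acquire perfect recall by Inflation; see Kaneko and Kline \cite{KanekoKline}. Gimbert, Paul, and Srivathsan recognize the payoff polynomials of one-player games with perfect recall \cite{GPS20}, and the games that acquire A-loss recall when their moves are reordered \cite{GPS25}. Those tests work with the given action variables, whereas Theorem \ref{th:recall} allows any equivalent choice of information sets. Finally, \eqref{eq:five} is a standard example of an irreducible subcube partition; see \cite{Filmus}.

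\section{Preliminaries on Game Structures}

\subsection{Notation for graphs}

A set of vertices of a graph is \textbf{connected} if the subgraph that it induces is connected, and \textbf{co-connected} if the complement of that subgraph is connected. Co-components are the components of the complement. Vertices in different co-components are adjacent, and a nonempty disconnected set is co-connected.

Given a graph on a set $Z$, define \textbf{cells} and \textbf{blocks} recursively. The only cell of level $0$ is $Z$. The blocks of level $n$ are the components, with at least two vertices, of the cells of level $n$. The cells of level $n+1$ are the co-components of the blocks of level $n$.

\begin{defi}
A graph is \textbf{resolvable} if each edge joins two different cells of the same block.
\end{defi}

A set of at least two vertices that is both connected and co-connected stays inside one block and one cell at every level. A resolvable graph therefore has no such set. In particular, \emph{each of its blocks has at least two cells, and each of its cells of positive level is a singleton or is disconnected.}

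\subsection{Extensive game structures}

A \textbf{structure} $G$ consists of a nonempty finite set $I$ of players, disjoint sets $X_i$ of information sets with union $X$, a set $A_x$ of at least two actions for each $x\in X$, and a tree of finite sequences called histories. Each history $h$ comes with a set $X(h)\subseteq X$ containing at most one information set of each player; these players are active at $h$. If $X(h)$ is empty, $h$ is terminal. Otherwise its immediate successors are the sequences $(h,a)$ with $a\in\prod_{x\in X(h)}A_x$. Every $x$ belongs to some $X(h)$, and we also regard $x$ as the set of these histories. There is no bound on the number of actions or information sets. Chance, if present, is treated as a player.

A \textbf{play} is a terminal history or an infinite sequence whose finite prefixes are histories. Its terms are its \textbf{stages}, and $Z$ is the set of plays. A play \textbf{crosses} $x$ if $x\in X(h)$ for one of its prefixes $h$. We assume that no play crosses an information set twice.\footnote{This costs nothing in Theorems \ref{th:main} and \ref{th:recall}. If the assumption fails, some play is induced by no strategy profile, so the structure is not behaviorally equivalent to one with perfect recall.} Let $\mathcal G$ be the class of all structures. An isomorphism relabels information sets and actions, keeping the players fixed.

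A \textbf{move} is a pair $(x,a)$ with $a\in A_x$. We identify a play with its set of moves, which is a partial function on $X$. Let $Z(x)$ be the set of plays that cross $x$, and $Z(x,a)$ the set of those that contain $(x,a)$. Each $Z(x,a)$ is nonempty. A play passes through a history if and only if it contains all the moves of that history.

Two partial functions \textbf{conflict} at $x$ if they are both defined at $x$ and differ there. Distinct plays always conflict, since they part at some history. The \textbf{conflict graph} $\Gamma_i$ has vertex set $Z$ and joins two plays if they conflict at some $x\in X_i$. For $x\in X_i$, the set $Z(x)$ is connected in $\Gamma_i$.

\subsection{Perfect recall}

Let $e_i(h)$ be the sequence of moves of $i$ in $h$. A structure has \textbf{perfect recall} if, for all $i$ and $x\in X_i$, the sequence $e_i(h)$ is the same for all $h\in x$. We then denote it by $e(x)$. For $x,y\in X_i$, perfect recall implies:
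\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} if $x\ne y$ and $e(x)=e(y)$, then $Z(x)\cap Z(y)=\emptyset$;
\item\label{R2} if $Z(y)=Z(x,a)$, then $(x,a)$ is the last move of $e(y)$.
\end{enumerate}
The first property is immediate. For the second, note that $Z(y)\subseteq Z(x',a')\subsetneq Z(x')$ whenever $(x',a')$ occurs in $e(y)$. Hence $y$ cannot precede $x$, and no information set of $i$ can lie between $x$ and $y$.

\subsection{$Z$-reduced normal form}

The strategies of $i$ form the set $S_i:=\prod_{x\in X_i}A_x$. Each profile $s$, viewed as a function on $X$, contains exactly one play $\zeta(s)$. Identify $s_i$ and $s_i'$ if $\zeta(s_i,\cdot)=\zeta(s_i',\cdot)$. The resulting sets of reduced strategies, together with $Z$ and the map induced by $\zeta$, constitute the \textbf{$Z$-reduced normal form}. As in \cite{BLM}, two structures with the same players are \textbf{behaviorally equivalent} if bijections between their plays and between the reduced strategies of each player carry one map to the other.

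Write $Z(s_i):=\{\zeta(s_i,s_{-i}):s_{-i}\in S_{-i}\}$. This is the set of plays in which all moves of $i$ agree with $s_i$.

\begin{lemma}\label{lem:conflict}
The map $s_i\mapsto Z(s_i)$ identifies the reduced strategies of $i$ with the maximal independent sets of $\Gamma_i$, and $\zeta(s)$ is the only element of $\bigcap_iZ(s_i)$. A bijection between the plays of two structures extends to an isomorphism of their $Z$-reduced normal forms if and only if it preserves every conflict graph.
\end{lemma}

\begin{proof}
The intersection consists of the plays contained in $s$, so it equals $\{\zeta(s)\}$. It follows that $s_i$ and $s_i'$ are identified exactly when $Z(s_i)=Z(s_i')$.

The set $Z(s_i)$ is independent. Given $z\notin Z(s_i)$, choose $s_{-i}$ agreeing with $z$. The play $\zeta(s_i,s_{-i})\in Z(s_i)$ differs from $z$, and can conflict with it only on $X_i$. Thus $Z(s_i)$ is maximal. Conversely, the moves of $i$ in the plays of an independent set form a partial function. Extending it to a strategy $s_i$ shows that the set is contained in $Z(s_i)$.

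The graphs therefore determine the $Z$-reduced normal form. They are also determined by it, because two plays are nonadjacent in $\Gamma_i$ exactly when some $Z(s_i)$ contains both.
\end{proof}

\section{Invariant Transformations}

A transformation is \textbf{invariant} if its result is always behaviorally equivalent to the original structure.

\subsection{Menus}

Fix a nonempty set $U\subseteq X_i$ and put $Q_U:=\prod_{x\in U}A_x$. A \textbf{plan} on $U$ is a partial function $c$ that selects actions at some members of $U$. Its \textbf{subcube} is $[c]:=\{q\in Q_U:c\subseteq q\}$. Two plans have disjoint subcubes exactly when they conflict. A play $z$ \textbf{carries out} $c$ if $c\subseteq z$.

\begin{defi}
A \textbf{menu} on $U$ is a set $C$ of at least two plans such that their subcubes partition $Q_U$, and every play that crosses some member of $U$ carries out one of them.
\end{defi}

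\subsection{Coalescing Moves}

Take a family of pairwise disjoint sets $U$, each belonging to one player and each equipped with a menu $C$. The family may be empty or infinite. For each $U$, give its owner a new information set $u$ with action set $C$. For $c\in C$ and $x\in U\setminus\operatorname{dom}c$, give him also a \textbf{copy} $x_c$ of $x$, with action set $A_x$.

The \textbf{coalescing} along this family rewrites every play $z$ as follows. For each $U$ crossed by $z$, let $c$ be the plan carried out and let $t$ be the first stage at which $z$ crosses $U$.
\begin{itemize}
\item Put the move $(u,c)$ in stage $t$, and delete the moves of $c$.
\item Replace each remaining move $(x,a)$, $x\in U$, by its copy $(x_c,a)$. If this move is in stage $t$, postpone it to a new stage immediately after $t$.
\end{itemize}
Moves postponed from the same stage share the new stage. Finally, delete empty stages and discard the information sets that no longer occur.

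Suppose, for instance, that recall is perfect and $Z(y)=Z(x,a^\star)$ for some $x,y\in X_i$. On $U=\{x,y\}$, take the plans $\{(x,a)\}$ for $a\ne a^\star$ and $\{(x,a^\star),(y,b)\}$ for $b\in A_y$. No copies occur, and we obtain the Coalescing of \cite{BLM}, which we call \textbf{elementary}. Example \ref{ex:five} describes the coalescing along the menu \eqref{eq:five}.

\begin{lemma}\label{lem:coal}
The rewritten plays are the plays of a structure, and the rewriting is a bijection that preserves every conflict graph.
\end{lemma}

\begin{proof}
Let a referee walk down the old tree. At each history he asks simultaneously for the actions at the active information sets, with the following changes. When he first meets $U$, he asks for a plan $c$ at $u$ instead. Whenever he then needs an action at $x\in U$, he uses $c(x)$ if it is defined, and otherwise asks for an action at $x_c$. If the plan has only just been chosen, this last question takes an extra stage. His successive nonempty rounds of questions define a structure.

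Each run of the referee traces an old play $z$. A plan chosen during the run does not conflict with $z$, so it does not conflict with the plan of that menu which $z$ carries out. The two plans are therefore equal. Thus the run is the rewriting of $z$. Conversely, every old play arises from a run.

Two old plays conflict on $U$ exactly when both cross $U$ and either they carry out different plans, or they carry out the same plan $c$ and conflict at some $x\in U\setminus\operatorname{dom}c$. These are the conflicts at $u$ and at the copies $x_c$.
\end{proof}

We identify plays along a coalescing. With an infinite horizon and imperfect recall, the copies may have to be coalesced again, infinitely often.

\begin{defi}
A \textbf{cascade} is a sequence $G_0,G_1,\dots$ in which $G_{n+1}$ is a coalescing of $G_n$, every step after the first acts only on copies made by the preceding step, and every move of every play is copied only finitely many times.
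\end{defi}

Consider the stages that originate from a given stage of a play $z$ of $G_0$. They change only when one of the finitely many moves of that stage, or a copy of it, is deleted or copied. Hence they are eventually constant. Concatenating these final segments gives the \textbf{limit} of $z$, whose moves are those that belong to $z$ in $G_n$ for all large $n$. If the limits are exactly the plays of a structure, we call that structure the limit of the cascade.

Let $\gamma(G)$ be the collection of limits of cascades starting at $G$. It includes single coalescings, since the later steps may use the empty family. In a finite structure, every cascade is eventually constant.

\begin{lemma}\label{lem:gamma}
The transformation $\gamma$ is invariant.
\end{lemma}

\begin{proof}
A conflict between two limits is present in some $G_n$, hence in $G_0$. Conversely, suppose that $z,z'$ conflict at $x$ in $G_0$. If the first step does not act on $x$, no later step does. Otherwise the conflict moves either to a new information set $u$, which is never touched again, or to a copy of $x$, to which the same reasoning applies. Since copying stops, the limits conflict at an information set of the same player. In particular, distinct plays have distinct limits. Now apply Lemma \ref{lem:conflict}.
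\end{proof}

\subsection{Interchanging/Simultanizing}

Two structures are related by \textbf{Interchanging} if they have the same information sets, the same actions, and the same plays as sets of moves. They then have the same conflict graphs, so Interchanging is invariant. We write $G'\in\sigma(G)$ if, in addition, no move of any play occurs at a later stage in $G'$ than in $G$.

A \textbf{simultanizing opportunity} is a pair $(h,x)$ such that the owner of $x$ is inactive at $h$, and every play through $h$ crosses $x$ after $h$. Shifting the move at $x$ back to $h$ in these plays is the transformation of \cite{BLM}, which we again call \textbf{elementary}. Under perfect recall, all plays through $h$ then reach the same next information set $x'$ of that player, since $e(x)$ is common to them. Thus $(h,x')$ is also a simultanizing opportunity.

\section{Characterization of Behavioral Equivalence}

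A \textbf{coalescing opportunity} is an equality $Z(y)=Z(x,a)$, where $x$ and $y$ belong to the same player. A structure is \textbf{minimal} if it has perfect recall and has neither coalescing nor simultanizing opportunities. A \textbf{reduction} of $G$ is a structure obtained from $G$ by finitely many applications of $\gamma$ and $\sigma$.

\begin{theorem}\label{th:main}
Let $G,G'\in\mathcal G$, and suppose that at least one of them has perfect recall. The following are equivalent:
\begin{enumerate}[label={\rm(\textsc{a}\arabic*)}]
\item\label{a1} $G$ and $G'$ are behaviorally equivalent;
\item\label{a2} $G$ and $G'$ have minimal reductions, and all of these are isomorphic;
\item\label{a3} some reduction of $G$ is isomorphic to some reduction of $G'$;
\item\label{a4} a finite chain of transformations $\gamma,\sigma,\gamma^{-1},\sigma^{-1}$ and isomorphisms leads from $G$ to $G'$.
\end{enumerate}
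In \ref{a4}, one application of each of $\gamma,\sigma,\sigma^{-1},\gamma^{-1}$, in this order, suffices. If both structures have perfect recall, each $\gamma$ can be a single coalescing without copies. If they are also finite, one can instead use a finite chain of elementary transformations and their inverses.
\end{theorem}

The last assertion is the theorem of \cite{BLM}. The next result describes the equivalence classes covered by Theorem \ref{th:main}.

\begin{theorem}\label{th:recall}
For every $G\in\mathcal G$, the following are equivalent:
\begin{enumerate}[label={\rm(\textsc{b}\arabic*)}]
\item\label{b1} $G$ is behaviorally equivalent to a structure with perfect recall;
\item\label{b2} every conflict graph of $G$ is resolvable;
\item\label{b3} $G$ has a minimal reduction.
\end{enumerate}
If $G$ is finite, these conditions hold if and only if no conflict graph has an induced path on four vertices. They can therefore be tested in polynomial time.
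\end{theorem}

Before the proofs, we check that the classical transformations would not suffice in Theorem \ref{th:main}. Recall that \textbf{Inflation} splits an information set in two, provided that any two histories in different parts contain conflicting earlier moves of its owner.

\begin{example}\label{ex:rigid}
Return to the structure of Example \ref{ex:five}. At each nonterminal history, exactly one information set not yet crossed is crossed by all the plays through that history. The plays thus determine the tree, and Interchanging cannot alter it.

Each $Z(x_k)$ has at least ten plays and each $Z(x_k,a)$ has at most six, so there is no coalescing opportunity. The inverse of an elementary coalescing needs an information set with at least three actions, and there is none.

The inverse of Inflation is unavailable because one play crosses all of $x_1,x_2,x_3$. Neither $x_1$ nor $x_2$ can be inflated, since each contains a history with no earlier move of player 2. At the four histories of $x_3$, his earlier moves are $00\st$, $\st0\st$, $1\st\st$, and $11\st$. Consecutive words in this list do not conflict, so $x_3$ cannot be inflated either.
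\end{example}

We begin with structures that have perfect recall.

\begin{lemma}\label{lem:pr}
Let $G$ have perfect recall.
\begin{enumerate}[label={\rm(\roman*)}]
\item A single coalescing without copies turns $G$ into a structure with perfect recall and no coalescing opportunity.
\item Some $\widehat G\in\sigma(G)$ has perfect recall and no simultanizing opportunity. If $G$ has no coalescing opportunity, then $\widehat G$ is minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $x,y\in X_i$, say that $y$ is \emph{tied} to $(x,a)$ if $Z(y)=Z(x,a)$. By \ref{R1} and \ref{R2}, each information set is tied to at most one move, and each move has at most one information set tied to it. Since $e(y)$ is finite, following ties backwards from $y$ ends at an untied information set.

For each untied $x_0$, let $U$ consist of the information sets that lead back to $x_0$, including $x_0$ itself. Form plans on $U$ by choosing an action at $x_0$, then an action at the information set tied to that move, and so on for as long as possible. These finite or infinite plans have subcubes that partition $Q_U$. In a play that crosses $U$, the moves on $U$ form exactly one such plan, and they are consecutive among the moves of $i$. We thus have menus on disjoint sets, and coalescing along them makes no copies.

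The coalescing replaces each of these runs of moves by one move. For untied $x_0$, the sequence $e(x_0)$ consists of complete runs, so perfect recall is preserved. Suppose that $Z(u')=Z(u,c)$ in the new structure, where $u'$ replaces the group starting at $x_0'$. By \ref{R2}, the plan $c$ is followed by a further move of its owner, so it is finite. If $(x,a)$ is its last move, then $Z(x_0')=Z(u')=Z(u,c)=Z(x,a)$. This contradicts the fact that $x_0'$ is untied.

(ii) Build a new tree recursively. For a new history $g$, let $Z_g$ be the set of plays of $G$ that contain its moves, and declare $x\in X_i$ active at $g$ if
\begin{equation}\label{eq:active}
e(x)=e_i(g)\quad\text{and}\quad Z_g\subseteq Z(x).
\end{equation}
Fix a profile $s$ and put $z=\zeta(s)$. Let $g_n$ be the new history reached under $s$ after $n$ stages, or the terminal one if it is reached earlier. By induction, $z\in Z_{g_n}$ and $e_i(g_n)$ is an initial segment of the moves of $i$ in $z$. In particular, \ref{R1} shows that each player has at most one active information set.

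We claim that $g_n$ contains all the moves in the first $n$ stages of $z$. Assume this for $n$. Let $z$ cross $x\in X_i$ at its history $h$ of length $n$, and suppose that $x$ does not occur in $g_n$. Since $g_n$ contains $e(x)$, we have $e_i(g_n)=e(x)$. Every play in $Z_{g_n}$ passes through $h$ and hence crosses $x$. So $x$ is active at $g_n$, proving the claim.

Thus the new tree has the same plays as $G$, and no move occurs later. It has perfect recall by \eqref{eq:active}. If it had a simultanizing opportunity at $g$, the next information set of that player would satisfy \eqref{eq:active}, so he would be active at $g$. Finally, $\sigma$ does not change the sets $Z(x)$ and $Z(x,a)$, so it creates no coalescing opportunity.
\end{proof}

\begin{lemma}\label{lem:unique}
In a minimal structure, the blocks of $\Gamma_i$ are the sets $Z(x)$ with $x\in X_i$, and the cells of $Z(x)$ are the sets $Z(x,a)$. Consequently, its conflict graphs are resolvable, and behaviorally equivalent minimal structures are isomorphic.
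\end{lemma}

\begin{proof}
Let $e$ be an initial segment of the moves of $i$ in some play, of finite length. Let $Z[e]$ be the set of plays in which his moves begin with $e$. If two plays in $Z[e]$ conflict at $y\in X_i$, they share the sequence $e(y)$, which extends $e$. Hence they cross the same $x$ with $e(x)=e$. By \ref{R1}, the components of $Z[e]$ with at least two vertices are exactly the sets $Z(x)$ with $e(x)=e$.

Each $Z(x,a)$ is itself of the form $Z[e']$. It equals no $Z(y)$ with $y\in X_i$, so it is a singleton or is disconnected, and in either case it is co-connected. Plays with different actions at $x$ are adjacent. Thus the sets $Z(x,a)$ are the co-components of $Z(x)$. Induction on the length of $e$ proves the first assertion, and resolvability follows.

Distinct information sets of $i$ have distinct sets $Z(x)$, by perfect recall. The graph $\Gamma_i$ therefore determines his information sets, his actions, the sequences $e(x)$, and his moves in each play. Moreover, $x$ is active at a history exactly when \eqref{eq:active} holds. Necessity is clear, and sufficiency follows from \ref{R1} and the absence of simultanizing opportunities. So the graphs determine the tree, stage by stage. Lemma \ref{lem:conflict} completes the proof.
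\end{proof}

The next lemma is the main step for imperfect recall. It produces a menu from information about conflicts alone.

\begin{lemma}\label{lem:menu}
Let $U\subseteq X_i$ be nonempty, and let $B$ be the set of plays that cross $U$. Suppose that $B$ is partitioned into at least two sets $K$ such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item plays in different sets $K$ conflict on $U$;
\item each $K$ is a singleton, or splits into two nonempty parts with no conflict on $U$ between them.
\end{enumerate}
Then there is a menu $(c_K)$ on $U$ such that the plays carrying out $c_K$ are exactly those in $K$.
\end{lemma}

\begin{proof}
For $z\in B$, write $[z]$ for the subcube of its restriction to $U$. Fix a profile containing $z$ and vary it on $U$ only. Let $\Pi(z)$ be the set of resulting plays. They follow $z$ until it first crosses $U$, so they lie in $B$. Distinct members of $\Pi(z)$ conflict on $U$, and their subcubes partition $Q_U$.

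Put $P_K:=\bigcup_{z\in K}[z]$. By (i), the sets $P_K$ partition $Q_U$. For every $z\in B$, the subcubes of the plays in $\Pi(z)\cap K$ then partition $P_K$. It suffices to show that $P_K$ is a subcube $[c_K]$. Indeed, all action sets have at least two elements, so $[z]\subseteq[c_K]$ implies $c_K\subseteq z$.

This is clear if $K$ is a singleton. Otherwise take the parts $K',K''$ given by (ii), choose $z'\in K'$ and $z''\in K''$, and put
\[
\Pi':=\Pi(z')\cap K,\qquad \Pi'':=\Pi(z'')\cap K.
\]
The members of $\Pi'$ conflict pairwise on $U$, so $\Pi'\subseteq K'$. Likewise, $\Pi''\subseteq K''$.

Let $V$ be the set of $x\in U$ at which two members of $\Pi'$ conflict. A play that crosses such an $x$ conflicts with one of those two members. Hence no member of $\Pi''$ crosses $V$. Since the subcubes of $\Pi''$ partition $P_K$, membership in $P_K$ does not depend on the coordinates in $V$.

Let $c$ be the restriction of $z'$ to $U\setminus V$. Given $q\in Q_U$, obtain $q^\star$ by changing $q$ to agree with $z'$ on $V\cap\operatorname{dom}z'$. If $q^\star\in[w]$ for some $w\in\Pi'$, then $w$ and $z'$ do not conflict on $V$, which forces $w=z'$. Therefore
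\[
q\in P_K\iff q^\star\in P_K\iff q^\star\in[z']\iff q\in[c].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cascade}
If all conflict graphs of $G$ are resolvable, then some structure in $\gamma(G)$ has perfect recall and no coalescing opportunity.
\end{lemma}

\begin{proof}
We construct successive coalescings $G_0=G,G_1,\dots$, all with the same conflict graphs. In $G_n$, the information sets of each player $i$ will be of two kinds:
\begin{itemize}
\item a \emph{finished} set $u_B$ for each block $B$ of $\Gamma_i$ of level less than $n$, whose actions are labeled by the cells $K$ of $B$, with $Z(u_B,K)=K$;
\item \emph{unfinished} sets $x$, each with $Z(x)$ contained in a cell of level $n$.
\end{itemize}
Each play will cross the finished sets of $i$ in order of level, and before all his unfinished ones. For $n=0$, all information sets are unfinished.

Suppose that $G_n$ is given. Plays in the same cell of level $n$ make the same moves at the finished sets of $i$, so edges of $\Gamma_i$ inside the cell arise only from unfinished sets. For unfinished $x\in X_i$, the set $Z(x)$ is connected and has at least two plays. It therefore lies in a block of level $n$.

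For such a block $B$, let $U_B$ consist of the unfinished $x\in X_i$ with $Z(x)\subseteq B$. All edges inside $B$ arise from $U_B$, and each play in $B$ has a neighbor in $B$. Thus $B$ is exactly the set of plays that cross $U_B$. By resolvability, the cells of $B$ satisfy the hypotheses of Lemma \ref{lem:menu}. Coalesce along the resulting menus, for all players and all blocks of level $n$. Declare the new sets $u_B$ finished and the copies unfinished. The resulting structure $G_{n+1}$ has the required properties.

\begin{claim}
Each move is copied only finitely many times, so the sequence is a cascade.
\end{claim}

Let $z$ cross $x\in X_i$ in $G$. Take a profile containing $z$ and change it at $x$ only. The resulting play $z'$ conflicts with $z$ at $x$ and nowhere else. By resolvability, $z$ and $z'$ lie in different cells of a block of $\Gamma_i$, say of level $n$. Up to $G_n$ they carry out the same plans of $i$, so in $G_n$ their only conflict on his information sets is at the current copy of $x$. At the next step they carry out different plans. These plans conflict, necessarily at that copy, so the move is deleted.

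\begin{claim}
The cascade has a limit.
\end{claim}

By induction, the first $n$ stages of every play of $G_n$ involve only finished sets. Indeed, the next step leaves these stages unchanged. An unfinished set at stage $n+1$ is the first member of its $U_B$ on that play, so the step puts $u_B$ in its place. Hence there is a tree $G_\infty$ that agrees with $G_n$ on the first $n$ stages, for every $n$. The limit of each play of $G$ is a play of $G_\infty$. We must prove the converse.

For a cell $K$ of $\Gamma_i$, let $m_K$ be the set of moves of $i$ in $G$ that are common to all plays in $K$. If $K,K'$ are different cells of one block, then $m_K$ and $m_{K'}$ conflict. This is because the plans $c_K,c_{K'}$ conflict at an information set of $G$ or at an iterated copy of one.

Now fix a play $w$ of $G_\infty$. The cells chosen by each player along $w$ are nested, so the corresponding sets $m_K$ increase. Choose a profile $s$ of $G$ that contains all these sets, for all players, and put $z=\zeta(s)$. Suppose that the limit of $z$ follows $w$ up to a history at which $u_B$ is active. Then $z\in B$, and the cell $K'$ of $B$ containing $z$ satisfies $m_{K'}\subseteq z\subseteq s$. The cell $K$ chosen by $w$ also satisfies $m_K\subseteq s$, so $K=K'$. By induction, the limit of $z$ is $w$. This proves the claim.

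\medskip

In the limit of $z$, player $i$ makes exactly the moves $(u_B,K)$ with $z\in K$, in order of level. Thus $G_\infty$ has perfect recall. There is no coalescing opportunity, since $Z(u_B)=B$ is connected and has at least two plays, whereas a cell of positive level is a singleton or is disconnected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:recall}]
By Lemma \ref{lem:pr}, a structure with perfect recall has a minimal reduction. Lemmas \ref{lem:conflict} and \ref{lem:unique} then give \ref{b1} $\Rightarrow$ \ref{b2}. Lemmas \ref{lem:cascade} and \ref{lem:pr}(ii) give \ref{b2} $\Rightarrow$ \ref{b3}, and invariance gives \ref{b3} $\Rightarrow$ \ref{b1}.

An induced path on four vertices is connected and co-connected, so a resolvable graph contains none. Conversely, Seinsche's theorem \cite{Seinsche} states that, in a finite graph with no such induced path, no set of at least two vertices is both connected and co-connected. Every block then has at least two cells, so the decomposition terminates. An edge passes to a block of the next level unless it joins two different cells. Hence the graph is resolvable.
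\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume \ref{a1}. Both structures satisfy \ref{b1}, so each has a minimal reduction, obtained by one application of $\gamma$ followed by one of $\sigma$. All their minimal reductions are behaviorally equivalent, hence isomorphic by Lemma \ref{lem:unique}. This proves \ref{a2} and the assertion about four steps. The implications \ref{a2} $\Rightarrow$ \ref{a3} $\Rightarrow$ \ref{a4} are immediate, and \ref{a4} $\Rightarrow$ \ref{a1} follows from invariance.

Under perfect recall, Lemma \ref{lem:pr}(i) supplies a single coalescing without copies. If the structure is also finite, apply elementary coalescings for as long as possible; each removes an information set. Then apply elementary simultanizings, always to the next information set of the player concerned; each lowers the sum of the stage numbers of all moves in all plays. These steps preserve perfect recall, and those of the second kind create no coalescing opportunity. The process therefore ends at a minimal structure.
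\end{proof}

\section{The Limits of the Characterization}

Let $H,H'$ be behaviorally equivalent, and identify their plays by a bijection that preserves the conflict graphs. An information set $x$ of $H$ is \textbf{retained} if the same player has an information set in $H'$ with the same family of sets $\{Z(x,a):a\in A_x\}$. We say that the step from $H$ to $H'$ \textbf{changes} at least $n$ information sets if, under every such identification, at least $n$ are not retained. Changing the information sets of at least $n$ players is defined in the same way.

Interchanging retains every information set. Elementary Coalescing, Inflation, and their inverses retain all but at most two.

\begin{theorem}\label{th:nogo}
Let $n\ge2$.
\begin{enumerate}[label={\rm(\roman*)}]
\item There are behaviorally equivalent finite two-player structures such that every finite chain of behaviorally equivalent structures joining them has a step that changes at least $n$ information sets.
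\item There are behaviorally equivalent finite structures with $n+2$ players such that every such chain has a step that changes information sets of at least $n$ players.
\end{enumerate}
Moreover:
\begin{enumerate}[label={\rm(\roman*)},start=3]
\item It is NP-complete to decide whether two given graphs on a finite set are the conflict graphs of a two-player structure.
\item It is NP-hard to decide whether a given finite two-player structure admits a step to a behaviorally equivalent one that changes an information set of player $2$.
\end{enumerate}
\end{theorem}

In a finite structure, an application of $\gamma$ can be carried out one menu at a time, up to Interchanging. Each menu concerns one player. Part (ii) therefore shows that Theorem \ref{th:main} fails if neither structure is assumed to have perfect recall.

The proof encodes the satisfying assignments of a formula as the possible information structures of one player.

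\subsection{A normal form associated with a formula}

Let $\varphi$ be a conjunction of clauses in Boolean variables $b_1,\dots,b_n$. Each clause has between two and four literals, on distinct variables. Let $\Omega:=\{0,1\}^{3n+1}$, with coordinates $r$ and $(y_j,p_j,q_j)_{j=1}^n$. Put
\[
y_j^0:=y_j,\qquad y_j^1:=y_j+p_jq_j\pmod 2.
\]
For each $b\in\{0,1\}^n$, the functions $r$ and $(y_j^{b_j},p_j,q_j)_{j=1}^n$ form a coordinate system on $\Omega$, which we call the \textbf{$b$-coordinates}. A partition of $\Omega$ is \textbf{$b$-readable} if its parts are the leaves of a decision tree that queries $b$-coordinates.

To read the pair $j$ in order $0$ is to query $p_j$, and then $q_j$ only if $p_j=1$. Order $1$ exchanges the roles of $p_j$ and $q_j$. Either reading determines the product $p_jq_j$. We use three kinds of partitions of $\Omega$, called \textbf{tests}.

\begin{itemize}
\item For each $v\in\{r,p_1,q_1,\dots,p_n,q_n\}$, the \emph{pin} of $v$ is the partition by the value of $v$.

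\item For each $j$, the \emph{anchor} of $j$ has seven parts. In the coordinates $(y_j,p_j,q_j,r)$, they are
\[
\begin{array}{llll}
D_1=00\st\st,& D_2=010\st,& D_3=011\st,&\\
D_4=1\st0\st,& D_5=101\st,& D_6=1110,& D_7=1111.
\end{array}
\]

\item Consider a clause requiring $b_{j_\ell}=\beta_\ell$ for some $\ell\in\{1,\dots,k\}$. Put $\lambda_\ell:=y_{j_\ell}^{\beta_\ell}$, with indices $\ell$ taken modulo $k$. For each $\ell$, record $y_{j_\ell}$ and the coordinates seen when the pair $j_\ell$ is read in order $\lambda_{\ell+1}$. The \emph{clause test} partitions $\Omega$ by this record.
\end{itemize}

The record in a clause test determines all the products $p_{j_\ell}q_{j_\ell}$, hence all the $\lambda_\ell$. So every point that agrees with the recorded values has the same record. Each part is therefore a subcube, and there are $6^k$ parts. In every test, a part that fixes $y_j$ also fixes $p_jq_j$. Thus \emph{all parts of all tests are subcubes in $b$-coordinates, for every $b$.}

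\begin{lemma}\label{lem:read}
Pins and anchors are $b$-readable for every $b$. A clause test is $b$-readable if and only if $b$ satisfies the clause.
\end{lemma}

\begin{proof}
The assertion for pins is clear. For an anchor, query $y_j^{b_j}$ and read the pair $j$ in the order given by the answer. Then query $r$ if $y_j=p_j=q_j=1$.

Suppose that $b_{j_\ell}=\beta_\ell$ for some $\ell$. Query $y_{j_1}^{b_{j_1}},\dots,y_{j_k}^{b_{j_k}}$. This reveals $\lambda_\ell$, so the pair $j_{\ell-1}$ can be read in its prescribed order. That reveals $\lambda_{\ell-1}$. Continuing backwards around the cycle produces the clause test.

Now let $b$ violate the clause, and suppose that a decision tree produces the test. Follow it for as long as it queries the $k$ coordinates $y_{j_\ell}^{b_{j_\ell}}$, always answering $0$. Every part fixes further coordinates, so the tree eventually queries another coordinate $v$. All parts below this node fix $v$. Hence $v$ is $p_{j_\ell}$ or $q_{j_\ell}$ for some $\ell$.

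Consider the points at which all $k$ coordinates $y_{j_m}^{b_{j_m}}$ vanish. They all reach this node, and they satisfy $\lambda_{\ell+1}=p_{j_{\ell+1}}q_{j_{\ell+1}}$. Since $k\ge2$, we can choose $\lambda_{\ell+1}$ independently of the pair $j_\ell$. Choose it so that the other member of the pair $j_\ell$ is read before $v$, and give that member the value $0$. The part containing such a point does not fix $v$, a contradiction.
\end{proof}

List the distinct tests as $T_1,\dots,T_m$, and define a two-player normal form $N_\varphi$ as follows. Player 1 has $m(m+1)/2$ strategies, of which exactly $k$ select $T_k$. Player 2 chooses $\omega\in\Omega$. The outcome consists of the strategy of player 1 and the part of the selected test that contains $\omega$. Pins and anchors separate the points of $\Omega$, so this normal form is reduced. The number of outcomes is polynomial in the size of $\varphi$.

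If $b$ satisfies $\varphi$, Lemma \ref{lem:read} gives a structure $G_b$ with $Z$-reduced normal form $N_\varphi$. Player 1 moves at the root, and player 2 follows a decision tree for the selected test. The nodes that query the same $b$-coordinate form one information set.

\begin{lemma}\label{lem:type}
Let the $Z$-reduced normal form of $H\in\mathcal G$ be identified with $N_\varphi$ by an isomorphism. Then, up to the names of actions, the information sets of player $2$ are exactly the $b$-coordinates, for some $b$ that satisfies $\varphi$. The vector $b$ does not depend on the isomorphism.
\end{lemma}

We call $b$ the \textbf{type} of $H$.

\begin{proof}
Let $\pi:S_2\to\Omega$ be the surjection given by the isomorphism. Regard the information sets of player 2 as the coordinate functions on $S_2$, and pull back functions on $\Omega$ through $\pi$. Fixing a strategy of player 1 turns $H$ into a decision tree that queries these information sets. Its leaves are the preimages of the parts of the selected test.

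A decision tree with two leaves queries a single binary coordinate. The pins thus show that each of $r,p_1,q_1,\dots,p_n,q_n$ is an information set of $H$.

Consider the tree for the anchor of $j$. None of the pinned coordinates is constant on all seven parts, so the root queries another information set $w_j$. Each value of $(p_j,q_j,r)$ is compatible with exactly two parts. Each action at $w_j$ can be combined with that value, and different actions lead to different parts. Hence $w_j$ is binary, and two parts compatible with a common value of $(p_j,q_j,r)$ lie below different actions. This applies to the pairs
\[
(D_1,D_4),\quad(D_1,D_5),\quad(D_2,D_4),\quad(D_3,D_6),\quad(D_3,D_7).
\]
Name the actions so that $w_j=0$ on $D_1$. Then $w_j=0$ on $D_2$, and $w_j=1$ on $D_4$ and $D_5$. According to its value on $D_3$, we obtain $w_j=y_j^0$ or $w_j=y_j^1$. Write $w_j=y_j^{b_j}$.

We have found $3n+1$ distinct information sets that together determine $\pi$. There are no others. Indeed, for any information set $x$, changing the action at $x$ in a profile whose play crosses $x$ changes the play, and hence the reduced strategy. Thus the information sets are the $b$-coordinates. Every test is $b$-readable, so $b$ satisfies $\varphi$ by Lemma \ref{lem:read}.

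It remains to show that an automorphism of $N_\varphi$ preserves each function $y_j^\beta$. Let $\theta$ be the permutation that it induces on $\Omega$. Different tests are selected by different numbers of strategies, so $\theta$ maps each test to itself. It therefore preserves or complements each pinned coordinate.

In the anchor of $j$, the only part that does not fix $q_j$ is $D_1$, and the only part that does not fix $p_j$ is $D_4$. The only parts that fix $r$ are $D_6$ and $D_7$. So $\theta$ preserves $D_1$, $D_4$, and $D_6\cup D_7$. The first two facts show that it preserves $p_j$ and $q_j$. The remaining parts $D_2,D_3,D_5$ have different values of $(p_j,q_j)$, so each is preserved. Hence $\theta$ preserves $y_j^0$ and $y_j^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nogo}]
Let $H,H'$ have types $b,b'$. Given any identification of their plays that preserves conflicts, Lemma \ref{lem:conflict} lets us identify both normal forms with $N_\varphi$ compatibly. Fix a strategy of player 1 that selects the anchor of $j$, and consider the seven resulting plays. All of them cross $y_j^{b_j}$ in $H$. In $H'$, the only information set of player 2 that all of them cross is $y_j^{b_j'}$. If $b_j\ne b_j'$, these two sets divide the seven plays differently. Thus
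\begin{equation}\label{eq:change}
b_j\ne b_j'\quad\Longrightarrow\quad y_j^{b_j}\text{ is not retained}.
\end{equation}
If instead $b=b'$, identifying the plays through $N_\varphi$ retains all information sets of player 2.

(i) Take $\varphi:=\bigwedge_{j=1}^n(\neg b_j\vee b_{j+1})$, with indices modulo $n$. Its only satisfying assignments are $\mathbf0$ and $\mathbf1$. A chain from $G_{\mathbf0}$ to $G_{\mathbf1}$ has a step between structures of different types. By \eqref{eq:change}, that step changes at least $n$ information sets.

(ii) In these two structures, replace player 2 by $n+1$ players. One owns $r$, and each of the others owns one triple $(y_j^{b_j},p_j,q_j)$. Two plays conflict on the triple $j$ exactly when their parts have disjoint projections on that triple. This condition does not depend on $b$, so the new structures are behaviorally equivalent.

Take any structure in their class. Merge the $n+1$ players again, putting their simultaneous moves in a fixed order. The conflict graph of the merged player is the union of their graphs. The merged structure thus has normal form $N_\varphi$, and has type $\mathbf0$ or $\mathbf1$. Before the merging, its information set $y_j^{b_j}$ belongs to the owner of the triple $j$. Indeed, the anchor plays $D_1$ and $D_4$ conflict there, and they are adjacent in no other player's graph. By \eqref{eq:change}, a step that changes the type changes information sets of $n$ different players.

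(iii) A structure with $|Z|$ plays has fewer than $|Z|$ nonterminal histories, so the problem is in NP. For hardness, recall that satisfiability is NP-complete for clauses with three literals on distinct variables \cite{GareyJohnson}. Given such a formula $\varphi$, form two graphs on the outcomes of $N_\varphi$. The first joins outcomes with different strategies of player 1, and the second joins outcomes whose parts are disjoint. They can be computed in polynomial time.

If $b$ satisfies $\varphi$, these are the conflict graphs of $G_b$. Conversely, the maximal independent sets of the first graph correspond to the strategies of player 1. Those of the second correspond to the points of $\Omega$, because pairwise intersecting subcubes have a common point. By Lemma \ref{lem:conflict}, any structure with these graphs has normal form $N_\varphi$. Lemma \ref{lem:type} then gives a satisfying assignment.

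(iv) Given a formula $\psi$ as in (iii), introduce a new variable $b_0$. Form $\varphi$ by adding the literal $\neg b_0$ to every clause of $\psi$, and adding the clauses $b_0\vee\neg b_j$ for all $j\ge1$. Then $\mathbf0$ satisfies $\varphi$, and there is another satisfying assignment exactly when $\psi$ is satisfiable. The structure $G_{\mathbf0}$ can be built in polynomial time. By the first paragraph of the proof, it admits a step that changes an information set of player 2 exactly when $\psi$ is satisfiable.
\end{proof}

\subsection{Concluding remarks}

The finiteness of the set of players was used in Theorem \ref{th:main} only to take limits of cascades. When both structures have perfect recall, the theorem therefore holds for any set of players, with single coalescings in place of cascades.

In Theorem \ref{th:recall}, resolvability cannot be replaced by the absence of induced paths on four vertices when the structure is infinite. Let player 1 choose $n\in\mathbb N$, and let player 2 then move at binary information sets $x_n,x_{n+1},\dots$. The subcubes determined by his moves are pairwise nested or disjoint, so $\Gamma_2$ has no such induced path. However, the plays in which he eventually always chooses $0$ form a set that is both connected and co-connected. This structure is therefore not equivalent to one with perfect recall.

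Finally, Theorem \ref{th:nogo} is consistent with Thompson's theorem, whose chains may leave the behavioral equivalence class by adding superfluous moves. Our results show that such detours can be avoided, by Coalescing and Interchanging/Simultanizing, in every class that contains a structure with perfect recall. In general, no family of transformations of bounded size can avoid them.

\end{document}
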